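\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[left=1.25in,right=1.25in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}
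\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Gr}{\operatorname{Gr}}

\begin{document}

\title[Non-degenerate FBSDE systems without strong solutions]{Non-degenerate FBSDE systems without strong solutions and application to stochastic differential games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the global existence theory for non-degenerate forward-backward SDEs does not extend to diffusion coefficients depending on $Z$. We construct a Markovian system with no drift, no driver, smooth bounded data and uniformly elliptic $\sigma(z)$, for which the algebraic equation of the four step scheme is uniquely and smoothly solvable, but which has no strong solution from any initial point once $T\ge 1$. The system has a weak solution, unique in law, with bounded $Z$. As a consequence we obtain a strongly concave game with non-degenerate controlled volatility which has no open-loop Nash equilibrium from any initial state.
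\end{abstract}

\maketitle

\section{Introduction}

Non-degenerate noise is one of the few mechanisms known to make a coupled forward-backward stochastic differential equation (FBSDE)
\begin{align}\label{general}
\begin{cases}
dX_t=b(t,X_t,Y_t,Z_t)\,dt+\sigma(t,X_t,Y_t,Z_t)\,dB_t,\\
dY_t=-f(t,X_t,Y_t,Z_t)\,dt+Z_t\,dB_t,\quad Y_T=g(X_T),
\end{cases}
\end{align}
solvable on every time horizon. Here $X$ and $B$ take values in $\R^d$, and $Y$ in $\R^n$. If $\sigma$ is uniformly elliptic and does not depend on $z$, global strong solutions exist in all dimensions. This was proved for smooth data in \cite{MPY} and for Lipschitz data in \cite{Delarue}. It was extended to structured quadratic drivers in \cite{J1}, which builds on \cite{XZ}, and in \cite{J2}. Much less is known when $\sigma$ depends on $z$, as it typically does when a volatility is controlled. Global results based on non-degeneracy are available for $n=1$ \cite[Chapter 4]{MY} and for $d=1$ \cite{J2}. The other results we know of require monotonicity, weak coupling, or a-priori control of a decoupling field \cite{HP,PT,MWZZ,FI}.

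One obstruction is classical. If $Y_t=u(t,X_t)$, then $Z_t$ must solve the algebraic equation $z=p\,\sigma(t,x,y,z)$ with $p=Du$, and this equation may have no solution or several. For this reason the first step of the four step scheme of \cite{MPY} asks for a smooth solution of it. The natural question is whether this is the only obstruction: \emph{does a uniformly elliptic FBSDE with smooth bounded data have a global strong solution whenever the algebraic equation is uniquely and smoothly solvable?}

We answer this question in the negative. It is enough to consider
\begin{align}\label{fbsde}
dX_t=\sigma(Z_t)\,dB_t,\quad X_0=x,\qquad dY_t=Z_t\,dB_t,\quad Y_T=g(X_T),
\end{align}
with $\sigma$ symmetric. Two other objects are attached to \eqref{fbsde}: the algebraic equation
\begin{align}\label{alg}
z=p\,\sigma(z),\qquad p,z\in\R^{n\times d},
\end{align}
and, if $z=\zeta(p)$ denotes its solution, the system of partial differential equations
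\begin{align}\label{pde}
\partial_t u^i+A(Du):D^2u^i=0,\quad i=1,\dots,n,\qquad A(p)=\tfrac12\sigma(\zeta(p))^2 .
\end{align}

\subsection{Main results.}
Our main result is Theorem \ref{thm.main}. It provides a smooth positive definite $\sigma$, equal to the identity outside a compact set, for which $\zeta$ is a diffeomorphism, and a terminal condition $g$ which is bounded with all its derivatives, such that \eqref{fbsde} has \emph{no strong solution for any $x\in\R^d$ and any $T\ge1$}. Adding an initial randomization or further Brownian motions to the filtration does not help. On the other hand, for all $x$ and $T$ there is a weak solution. It is unique in law, $Z$ is bounded, and $Y$ is a Lipschitz function of $X$. The example has large, fixed dimensions.

FBSDEs with weak but no strong solutions have been studied before \cite{AM,MZZ,WZ}. The examples we know of descend from classical ones for forward equations, such as those of Tsirelson \cite{Tsirelson} and Barlow \cite{Barlow}, so that the irregularity is already present in the coefficients. Here the equation creates it, through a singularity of \eqref{pde} at distance $1$ from the terminal time. Corollary \ref{cor.pde} describes this singularity: a smooth solution with bounded gradient becomes identically zero in finite time, and its gradient is discontinuous at every point of a time slice. In particular, the H\"older estimate for the gradient which holds for a single equation \cite{LSU} fails for \eqref{pde}. In Section \ref{sec.games} we deduce the result on games (Theorem \ref{thm.game}).

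The core of the proof is Proposition \ref{prop.realize}, which realizes a prescribed self-similar, quasi-periodic SDE as an autonomous part of the forward equation of a smooth FBSDE. We first construct a solution of a linear equation which moves to higher and higher frequencies, by passing back and forth between two groups of variables. This device goes back to Pli\'s \cite{Plis} and Miller \cite{Miller}. We take the frequencies to be the powers of a quadratic unit, so that the whole cascade is described by a compact manifold. After a small perturbation, the range of $Du$ determines the point of this manifold, and hence the coefficients. Reading the coefficients of a linear example off the gradient of its solution is a familiar idea for systems in divergence form \cite{Necas,Mooney}. Using only the range of $Du$ is what allows us to solve \eqref{alg}.

It remains to prescribe an SDE without strong solutions. We use one which separates nearby trajectories at every scale. This mechanism is not new: it underlies the recent examples with additive noise of Hess-Childs and Rowan \cite{HR} and the self-similar example of Luo and Zhao \cite{LZ}, and negative powers of the distance are standard Lyapunov functions for two-point motions \cite{BS}. We give a direct proof of the version we need.

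\subsection{Preliminaries and notations}
We write $\bS^k$ for the symmetric $k\times k$ matrices and $\bS^k_+$ for the positive definite ones. For matrices, $a:a'=\tr(a^\top a')$, $|a|$ is the corresponding norm, and $\|a\|$ is the operator norm. For $u$ with values in $\R^n$ we view $Du$ as an $n\times d$ matrix, and $a:D^2u\in\R^n$ is defined componentwise. We fix once and for all a smooth function $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,1/2]$ and $\chi=0$ on $[1,\infty)$. Filtrations satisfy the usual conditions.

\begin{definition}\label{def.sol}
A \textbf{weak solution} of \eqref{fbsde} consists of a probability space with a filtration $\bG=(\sG_t)$, a $d$-dimensional $\bG$-Brownian motion $B$, and progressively measurable processes $(X,Y,Z,N)$ such that $\bE\int_0^T|Z_t|^2dt<\infty$, $N$ is a square-integrable martingale with $N_0=0$ and $\langle N,B\rangle=0$, and
\begin{align*}
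X_t=x+\int_0^t\sigma(Z_s)\,dB_s,\qquad Y_t=g(X_T)-\int_t^TZ_s\,dB_s-(N_T-N_t).
\end{align*}
It is a \textbf{strong solution} if $(X,Y,Z,N)$ is adapted to the augmented filtration of $B$.
\end{definition}

For a strong solution $N=0$. Allowing $N\ne0$ only enlarges the class in which we prove uniqueness.

Besides standard facts from stochastic calculus and differential topology, we use two results about bounded Borel maps $\Sigma:\R\times\R^d\to\bS^d_+$ with bounded inverse. First, the equation $dX_t=\Sigma(t,X_t)dB_t$ has a weak solution from every initial time and point \cite[Section 2.6]{Krylov}. Second, a bounded classical solution of $\partial_sv+\frac12\Sigma^2:D^2v=0$ on $(0,t)\times\R^d$ is uniformly H\"older continuous on $(0,t/2]\times\R^d$ \cite{KS}.

\subsection{Assumptions}
Our data will satisfy the following three conditions. The first implies that $\sigma$ is uniformly elliptic and has bounded derivatives of all orders.
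\begin{equation}\label{hyp.sigma}\tag{$H_\sigma$}
\text{$\sigma:\R^{n\times d}\to\bS^d_+$ is smooth, and $\sigma=I$ outside a compact set.}
\end{equation}
The second removes the algebraic obstruction.
\begin{equation}\label{hyp.zeta}\tag{$H_\zeta$}
\begin{cases}
\text{For every $p\in\R^{n\times d}$, equation \eqref{alg} has exactly one solution $\zeta(p)$.}\\
\text{The map $\zeta$ is smooth, and $\zeta(p)=p$ outside a compact set.}
\end{cases}
\end{equation}
Thus $\zeta$ is globally Lipschitz, and it is the inverse of $z\mapsto z\sigma(z)^{-1}$. The third concerns the terminal condition.
\begin{equation}\label{hyp.g}\tag{$H_g$}
\text{$g:\R^d\to\R^n$ is smooth, and is bounded together with each of its derivatives.}
\end{equation}
From now on the dimensions are
\begin{align}\label{dims}
m=3\cdot38,\qquad d=2m+60=288,\qquad n=38^2=1444 .
\end{align}
They are chosen so that $n\ge5d+3$, and we have not tried to optimize them. We split $x\in\R^d$ as $x=(x^0,x^1,w)\in\R^m\times\R^m\times\R^{60}$. We write $\hat D^2$ for the Hessian in $(x^0,x^1)$ and $D^2_w$ for the Hessian in $w$.

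\section{Self-similar solutions and construction of the data}

Let $q\ge3$ be an integer, to be fixed in Lemma \ref{lem.cascade}, and define $\mu>2$ by $\mu+\mu^{-1}=q$. Let
\begin{align*}
\bT=\big\{\theta=(\theta_k)_{k\in\Z}\ :\ \theta_k\in(\R/2\pi\Z)^d,\ \ \theta_{k+1}+\theta_{k-1}=q\,\theta_k\text{ for all }k\big\}.
\end{align*}
The recurrence can be solved in both directions, so $\theta\mapsto(\theta_0,\theta_1)$ identifies $\bT$ with a torus of dimension $2d$, and the shift $(L\theta)_k=\theta_{k+1}$ is an automorphism of $\bT$. The formula $\iota(x)=(\mu^kx)_{k\in\Z}$ defines a homomorphism $\iota:\R^d\to\bT$ with $L\iota(x)=\iota(\mu x)$. We split $\theta_k=(\theta_k^0,\theta_k^1,\theta_k^w)$ in the same way as $x$.

For a function $f$ on $(0,\infty)\times\bT$ we abbreviate $f(t,x)=f(t,\iota(x))$, and we set
\begin{align*}
D_jf(t,\theta)=\frac{d}{d\epsilon}\Big|_{\epsilon=0}f\big(t,\theta+\iota(\epsilon e_j)\big),\qquad j=1,\dots,d .
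\end{align*}
On the image of $\iota$ this is the usual partial derivative in $x_j$. The symbols $D$, $D^2$, $\hat D^2$ and $D_w^2$ are understood in this sense on all of $\bT$.

Let $\sH_\kappa$ be the space of smooth functions on $(0,\infty)\times\bT$, with scalar, vector or matrix values, such that
\begin{align*}
f(\mu^4t,L^2\theta)=\mu^{2\kappa}f(t,\theta).
\end{align*}
The elements of $\sH_0$ are the smooth functions on the compact manifold
\begin{align*}
\sM=\big((0,\infty)\times\bT\big)\big/\big((t,\theta)\sim(\mu^4t,L^2\theta)\big),\qquad\dim\sM=2d+1 .
\end{align*}
If $f\in\sH_\kappa$, then $t^{-\kappa/2}f\in\sH_0$, $D_jf\in\sH_{\kappa-1}$ and $\partial_tf\in\sH_{\kappa-2}$. In particular $|f|\le Ct^{\kappa/2}$, and all derivatives of $f(t,x)$ are bounded on $[s,1]\times\R^d$ for each $s>0$. The operators $V_j=\sqrt t\,D_j$ and $V_0=t\partial_t$ are vector fields on $\sM$, and $V_1,\dots,V_d$ are linearly independent at every point. If $u=\sqrt t\,U$ with $U\in\sH_0$, then
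\begin{align}\label{uU}
D_ju=V_jU,\qquad\sqrt t\,D_jD_ku=V_jV_kU,\qquad\sqrt t\,\partial_tu=V_0U+\tfrac12U .
\end{align}

Throughout this section $\rho\in\sH_0$ is a given function with values in $\bS^{60}_+$.

\begin{definition}
A function $u\in\sH_1$ with values in $\R^n$ is \textbf{admissible} if at every point of $(0,\infty)\times\bT$ the linear map $\bS^{2m}\ni a\mapsto a:\hat D^2u\in\R^n$ is onto, and there is $a\in\bS^{2m}_+$ such that
\begin{align}\label{linear}
\partial_tu+\tfrac12\,a:\hat D^2u+\tfrac12\,\rho^2:D_w^2u=0 .
\end{align}
\end{definition}

\begin{lemma}\label{lem.open}
Let $u$ be admissible. Then \eqref{linear} holds everywhere for some $a\in\sH_0$ with values in $\bS^{2m}_+$. Moreover, $u+\sqrt t\,S$ is admissible whenever $S\in C^\infty(\sM;\R^n)$ is small enough in $C^2$.
\end{lemma}

\begin{proof}
Consider pairs $(H,r)$, where $H:\bS^{2m}\to\R^n$ is linear and $r\in\R^n$. Let $\mathcal O$ be the set of pairs for which $H$ is onto and $r\in H(\bS^{2m}_+)$. Suppose that $(H_0,r_0)\in\mathcal O$ and $r_0=H_0a_0$ with $a_0\in\bS_+^{2m}$. For $(H,r)$ near $(H_0,r_0)$, the matrix
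\begin{align*}
a=a_0+H^*(HH^*)^{-1}(r-Ha_0)
\end{align*}
is positive definite, depends smoothly on $(H,r)$, and solves $Ha=r$. Hence $\mathcal O$ is open. The positive definite solutions of $Ha=r$ form a convex set, so a partition of unity gives a smooth choice of such a solution on all of $\mathcal O$.

Now put $H_ua=\sqrt t\,a:\hat D^2u$ and $r_u=-\sqrt t\,(2\partial_tu+\rho^2:D_w^2u)$. By \eqref{uU}, $(H_u,r_u)$ is a smooth function on $\sM$ which depends continuously on $u/\sqrt t\in C^2(\sM)$. Admissibility means that it takes values in $\mathcal O$. Since $\sM$ is compact, both claims follow.
\end{proof}

Our building block is a trigonometric polynomial $G:\R^m\to\R^n$. Write $y\in\R^m$ as $(y_{1,i},y_{2,i},y_{3,i})_{i\in\Z/38\Z}$, and for $i,j\in\Z/38\Z$ set
\begin{align*}
G^{ij}(y)=\cos(y_{1,i}-y_{2,j})+\cos(y_{2,j}-y_{3,i+j})+\cos(y_{3,i+j}-y_{1,i}).
\end{align*}

\begin{lemma}\label{lem.G}
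We have $\Delta G=-2G$. There is a bounded family of linear maps $R(y):\R^n\to\bS^m$ such that $(R(y)v):D^2G(y)=v$ for all $y$ and $v$.
\end{lemma}

\begin{proof}
The first claim is clear. Each of the three terms of $G^{ij}$ involves a pair of variables, and the mixed second derivative of $G^{ij}$ in that pair equals that term. Each such pair determines $(i,j)$, so the same mixed derivative of every other component of $G$ is zero. The three angles add up to $0$, so they cannot all be odd multiples of $\pi/2$, and at least one of the three terms is non-zero. Hence the matrices $D^2G^{ij}(y)$ are linearly independent for every $y$. The map $a\mapsto a:D^2G(y)$ is therefore onto, and we let $R(y)$ be its pseudo-inverse, which is continuous and periodic in $y$.
\end{proof}

\begin{lemma}\label{lem.cascade}
If $q$ is large enough, there is a function $u_0\in\sH_1$ which is admissible for every $\rho$.
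\end{lemma}

\begin{proof}
Let $\varphi(\tau)=\exp(-1/(\tau-1/4))$ for $\tau>1/4$, and $\varphi(\tau)=0$ otherwise. The function $\gamma(\tau)=\varphi(\tau)\chi(\tau/\mu^2)$ is smooth and supported in $[1/4,\mu^2]$. Let $[k]\in\{0,1\}$ be the parity of $k$, and set
\begin{align*}
u_0(t,\theta)=\sum_{k\in\Z}\mu^{-k}\gamma(\mu^{2k}t)\,G\big(\theta_k^{[k]}\big).
\end{align*}
The sum is locally finite, and shifting $k$ by $2$ shows that $u_0\in\sH_1$. Also $D_w^2u_0=0$, so $\rho$ plays no role.

Fix $(t,\theta)$ and choose $k$ with $\tau=\mu^{2k}t\in[\mu^{-2},1]$. All terms except those with indices $k$ and $k+1$ vanish at this point, with all their derivatives. These two terms add up to
\begin{align*}
\mu^{-k}\big(\alpha(\tau)G(y)+\beta(\tau)G(y')\big),\qquad
\alpha(\tau)=\varphi(\tau),\quad\beta(\tau)=\mu^{-1}\varphi(\mu^2\tau)\chi(\tau),
\end{align*}
where $y=\theta_k^{[k]}$ and $y'=\theta_{k+1}^{[k+1]}$. So $\hat D^2u_0$ is block diagonal. Its block in the variables $x^{[k]}$ is $\mu^k\alpha D^2G(y)$, and its block in the variables $x^{[k+1]}$ is $\mu^{k+2}\beta D^2G(y')$. We have $\alpha>0$ if $\tau>1/4$, and $\beta>0$ if $\tau\le1/2$. Thus $a\mapsto a:\hat D^2u_0$ is onto by Lemma \ref{lem.G}.

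We look for $a$ with corresponding blocks $a_1$ and $\mu^{-2}a_2$, where $a_1,a_2\in\bS^m_+$. Equation \eqref{linear} becomes
\begin{align}\label{cell}
\alpha'G(y)+\beta'G(y')+\tfrac12\alpha\,a_1:D^2G(y)+\tfrac12\beta\,a_2:D^2G(y')=0 .
\end{align}
If $\tau\le1/2$, then $\beta$ and $\beta'$ are positive, and we take $a_2=(\beta'/\beta)I$. If in addition $\tau>1/4$, then $\alpha$ and $\alpha'$ are positive, and we take $a_1=(\alpha'/\alpha)I$. If $\tau\le1/4$, then $\alpha=\alpha'=0$, and we take $a_1=I$. In both cases \eqref{cell} follows from $\Delta G=-2G$.

If $\tau\in[1/2,1]$, we take
\begin{align*}
a_2=I,\qquad a_1=\alpha^{-1}\big(\alpha'I-2(\beta'-\beta)R(y)G(y')\big),
\end{align*}
and \eqref{cell} follows from Lemma \ref{lem.G}. On this interval $\alpha'$ is bounded below by a positive constant. Since $0\le\varphi\le1$ and $\varphi'(s)\le(s-1/4)^{-2}$ for $s>1/4$, we also have $|\beta|+|\beta'|\le C/\mu$ there. Neither constant depends on $\mu$, and neither does the bound on $R(y)G(y')$. Hence $a_1$ is positive definite once $\mu$ is large enough.
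\end{proof}

We now fix $q$, and with it $\mu$. Let $\sV\subset\R^{n\times d}$ be the open set of matrices of rank $d$. Let $\Gr$ be the Grassmannian of $d$-planes in $\R^n$, and let $[z]\in\Gr$ denote the range of $z\in\sV$. Note that $[za]=[z]$ for every invertible $d\times d$ matrix $a$.

\begin{lemma}\label{lem.embed}
There is an admissible $u$ such that $Du$ takes values in $\sV$ and the map $\Gamma=[Du]:\sM\to\Gr$ is an embedding.
\end{lemma}

\begin{proof}
For $\xi\in\R^d$ write $V_\xi=\sum_{j=1}^d\xi_jV_j$. Consider the following three families of linear functionals on $C^\infty(\sM)$:
\begin{enumerate}[(1)]
\item $f\mapsto V_\xi f(\eta)$, where $\eta\in\sM$ and $|\xi|=1$;
\item $f\mapsto V_1f(\eta)-V_\xi f(\eta')$, where $\eta\ne\eta'$ are points of $\sM$ and $\xi\in\R^d$;
\item $f\mapsto v(V_1f)-V_\xi f(\eta)$, where $\eta\in\sM$, $v\in T_\eta\sM\setminus\{0\}$ and $\xi\in\R^d$.
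\end{enumerate}
They are parametrized smoothly by manifolds of dimensions $3d$, $5d+2$ and $5d+2$. All three numbers are less than $n$.

Regard $\sM$ as a submanifold of a Euclidean space, and let $\sE$ be the finite-dimensional space of restrictions to $\sM$ of polynomials of degree at most $3$. None of the functionals vanishes on $\sE$. Indeed, let $\ell$ be a linear form. In case (1) take $f=\ell$ with $\ell(V_\xi(\eta))\ne0$. In case (2) take $f=\ell(\cdot-\eta)\,|\cdot-\eta'|^2$ with $\ell(V_1(\eta))\ne0$. In case (3) take $f=\ell(\cdot-\eta)^2$ with $\ell(v)\,\ell(V_1(\eta))\ne0$.

Put $U_0=u_0/\sqrt t$, and let $(\lambda_\pi)_{\pi\in\mathcal P}$ be one of the three families, acting componentwise on $\R^n$-valued functions. By the previous paragraph, the map
\begin{align*}
\mathcal P\times\sE^n\to\R^n,\qquad(\pi,S)\mapsto\lambda_\pi(U_0+S),
\end{align*}
is a submersion. Its zero set is a submanifold of dimension $\dim\mathcal P+\dim\sE^n-n<\dim\sE^n$, so the projection of this set to $\sE^n$ has measure zero. We can therefore choose $S\in\sE^n$ such that none of the functionals annihilates $U=U_0+S$, and so small that $u=\sqrt t\,U$ is admissible (Lemma \ref{lem.open}).

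The columns of $Du$ are $V_1U,\dots,V_dU$. By (1) they are linearly independent. By (2), $V_1U(\eta)\notin\Gamma(\eta')$ when $\eta\ne\eta'$, so $\Gamma$ is injective. Finally, $d\Gamma_\eta(v)$ is the linear map $\Gamma(\eta)\to\R^n/\Gamma(\eta)$ which sends $V_jU(\eta)$ to the class of $v(V_jU)$. By (3) it is non-zero when $v\neq0$. An injective immersion of a compact manifold is an embedding.
\end{proof}

If $\sigma(z)$ depends only on $[z]$, then \eqref{alg} has the unique solution $z=p\sigma(p)$. The next lemma shows that unique solvability survives a slow cutoff.

\begin{lemma}\label{lem.sigma}
Let $\bar\Sigma:\Gr\to\bS^d_+$ be smooth, and let $\mathcal C\subset\sV$ be compact. There is a $\sigma$ satisfying \eqref{hyp.sigma} and \eqref{hyp.zeta} such that $\sigma(0)=I$ and $\sigma(z)=\bar\Sigma([z])$ for $z\in\mathcal C$.
\end{lemma}

\begin{proof}
For $z\in\sV$ let $h(z)=\log\big(\tr(z^\top z)+\tr((z^\top z)^{-1})\big)$. The sublevel sets of $h$ are compact subsets of $\sV$. Let $Q\in\R^{d\times d}$ and $M=z^\top z$. The derivatives of $\tr M$ and $\tr M^{-1}$ along $\epsilon\mapsto z(I+\epsilon Q)$ at $\epsilon=0$ are $2\tr(MQ)$ and $-2\tr(M^{-1}Q)$. Hence
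\begin{align}\label{hder}
|Dh(z):(zQ)|\le2\|Q\| .
\end{align}
For $\tau\in[0,1]$ put $\Sigma_\tau=(1-\tau)I+\tau\bar\Sigma$. Given $\Lambda>0$, define
\begin{align*}
\sigma(z)=\Sigma_{\chi(h(z)/\Lambda)}([z])\quad\text{for }z\in\sV,\qquad\sigma(z)=I\quad\text{for }z\notin\sV .
\end{align*}
Then $\sigma=I$ outside the compact set $\{h\le\Lambda\}\subset\sV$, and \eqref{hyp.sigma} holds. If $\Lambda\ge2\max_{\mathcal C}h$, then $\sigma(z)=\bar\Sigma([z])$ on $\mathcal C$.

Any solution $z$ of \eqref{alg} has the same range as $p$. So for $p\notin\sV$ the only solution is $z=p$. For $p\in\sV$, the solutions are exactly the matrices $p\Sigma_\tau([p])$ for which $\tau\in[0,1]$ satisfies
\begin{align*}
\tau=\Psi(\tau,p),\qquad\Psi(\tau,p):=\chi\big(h(p\Sigma_\tau([p]))/\Lambda\big).
\end{align*}
We have $\partial_\tau(p\Sigma_\tau)=p\Sigma_\tau Q$ with $Q=\Sigma_\tau^{-1}(\bar\Sigma-I)$, and $Q$ is bounded on $[0,1]\times\Gr$. By \eqref{hder}, $|\partial_\tau\Psi|\le C/\Lambda$ with $C$ independent of $p$ and $\Lambda$. For large $\Lambda$, the map $\Psi(\cdot,p)$ is thus a contraction of $[0,1]$. Its fixed point depends smoothly on $p\in\sV$ by the implicit function theorem, and it equals $0$ when $h(p)\ge\Lambda$. So $\zeta(p)=p$ outside $\{h\le\Lambda\}$, and \eqref{hyp.zeta} holds.
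\end{proof}

\begin{proposition}\label{prop.realize}
For every $\rho\in\sH_0$ with values in $\bS^{60}_+$, there exist $\sigma$ satisfying \eqref{hyp.sigma}, \eqref{hyp.zeta} and $\sigma(0)=I$, and an $\R^n$-valued $u\in\sH_1$, with the following properties. The function $u$ solves \eqref{pde} for $t>0$, the matrix $Du$ has rank $d$ at every point of $\sM$, and
\begin{align*}
\Sigma:=\sigma(\zeta(Du))=\diag(a^{1/2},\rho)
\end{align*}
for some $a\in\sH_0$ with values in $\bS^{2m}_+$.
\end{proposition}

\begin{proof}
Take $u$ from Lemma \ref{lem.embed} and $a$ from Lemma \ref{lem.open}, and let $\Sigma=\diag(a^{1/2},\rho)$. Then \eqref{linear} reads $\partial_tu+\frac12\Sigma^2:D^2u=0$. Since $\Gamma$ is an embedding of a compact manifold and $\bS^d_+$ is convex, a tubular neighborhood and a cutoff give a smooth $\bar\Sigma:\Gr\to\bS^d_+$ with $\bar\Sigma\circ\Gamma=\Sigma$. Apply Lemma \ref{lem.sigma} with $\mathcal C=(Du\,\Sigma)(\sM)$. We get $\sigma(Du\,\Sigma)=\bar\Sigma([Du])=\Sigma$. This shows that $z=Du\,\Sigma$ solves \eqref{alg} with $p=Du$. Hence $\zeta(Du)=Du\,\Sigma$ and $\sigma(\zeta(Du))=\Sigma$, and so $u$ solves \eqref{pde}.
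\end{proof}

From here on we set $u(t,x)=0$ and $\Sigma(t,x)=I$ for $t\le0$. The identity $\Sigma=\sigma(\zeta(Du))$ then holds at all times.

\begin{corollary}\label{cor.pde}
There are a smooth map $A:\R^{n\times d}\to\bS^d_+$, constant outside a compact set, and a bounded continuous function $u:(-\infty,1]\times\R^d\to\R^n$ such that:
\begin{enumerate}[(i)]
\item $u(1,\cdot)$ satisfies \eqref{hyp.g}, and $Du$ is bounded;
\item for $t\neq0$, $u$ is a smooth solution of $\partial_tu+A(Du):D^2u=0$;
\item $u=0$ for $t\le0$, while $\inf_{(0,1]\times\R^d}|Du|>0$.
\end{enumerate}
In particular, $Du$ is discontinuous at every point of $\{0\}\times\R^d$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop.realize} with $\rho=I$. We have $|u|\le C\sqrt t$ for $t>0$, and $Du$ is a continuous, nowhere vanishing function on the compact manifold $\sM$.
\end{proof}

\section{Weak solutions and non-existence}

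We now choose $\rho$. Since $\dim\bS^{15}=120$, there is a linear isomorphism $J:\R^{120}\to\bS^{15}$. For $w\in\R^{60}$ let
\begin{align*}
P(w)=J(\cos w_1,\sin w_1,\dots,\cos w_{60},\sin w_{60})\otimes I_4\in\bS^{60},
\end{align*}
where $J$ is scaled so that $\|P\|\le1/2$. Every eigenvalue of $P(w)-P(w')$ has multiplicity at least $4$, and $J$ is injective. So there is $c_1>0$ such that
\begin{align}
|P(w)-P(w')|^2&\ge4\|P(w)-P(w')\|^2&&\text{for all }w,w',\label{spread}\\
|P(w)-P(w')|&\ge c_1|w-w'|&&\text{if }|w-w'|\le1.\label{lower}
\end{align}
Let $\psi:\R\to[0,1]$ be smooth, supported in $(1,4)$ and equal to $1$ on $[2,3]$. Fix an integer $K\ge1$ so large that $\lambda:=c_1^2K^2/8$ satisfies $\mu^2e^{-\lambda}\le1/2$, and define
\begin{align}\label{rhodef}
\rho(t,\theta)=I+\sum_{k\in\Z}\psi(\mu^{4k}t)\,P(K\theta_{2k}^w).
\end{align}
At most one term of the sum is non-zero at any time. Thus $\rho\in\sH_0$ and $\frac12I\le\rho\le\frac32I$. As a function of $(t,x)$, $\rho$ depends only on $(t,w)$, and $\rho(\mu^4t,\mu^2w)=\rho(t,w)$. Consider the SDE
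\begin{align}\label{wsde}
dW_t=\rho(t,W_t)\,dB^w_t,
\end{align}
where $B^w$ is a $60$-dimensional Brownian motion. For $s>0$ its coefficient is Lipschitz on $[s,1]$. We write $\Phi_s(w)$ for the value at time $1$ of the solution started from $w$ at time $s$. It is a jointly measurable function of $w$ and of the increments of $B^w$ on $[s,1]$.

\begin{lemma}\label{lem.twopoint}
For $k\ge0$, $s=\mu^{-4k}$ and $w\ne w'$,
\begin{align*}
\bE\,\frac1{|\Phi_s(w)-\Phi_s(w')|}\le\frac{\sqrt s}{|w-w'|}+2\mu^2K .
\end{align*}
\end{lemma}

\begin{proof}
First let $W$ and $W'$ solve \eqref{wsde} on $[1,\mu^4]$ with the same noise and distinct deterministic initial values. On this interval $\rho(t,w)=I+\psi(t)P(Kw)$. Put
\begin{align*}
F=|W-W'|^{-1},\qquad e=F\,(W-W'),\qquad Q_t=\psi(t)\big(P(KW_t)-P(KW_t')\big).
\end{align*}
As long as $W\neq W'$, It\^o's formula and \eqref{spread} show that the drift of $F$ is
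\begin{align*}
\tfrac12F^3\big(3|Qe|^2-|Q|^2\big)\le-\tfrac18F^3|Q|^2\le0 .
\end{align*}
By optional stopping, $F$ reaches a level $M$ with probability at most $F_1/M$. So $W$ and $W'$ never meet, and $F$ is a supermartingale. If $t\in[2,3]$ and $F_t\ge K$, then \eqref{lower} gives $|Q_t|\ge c_1K/F_t$, and the drift is at most $-\lambda F_t$. It follows that on $[2,3]$ the process $e^{\lambda t}(F_t-K)$ is a local supermartingale. It is bounded below, and hence a supermartingale. Therefore
\begin{align*}
\bE F_{\mu^4}\le\bE F_3\le e^{-\lambda}\,\bE F_2+K\le e^{-\lambda}F_1+K .
\end{align*}

Now start $W$ and $W'$ from $w$ and $w'$ at time $s$. For $0\le j\le k$ let $s_j=\mu^{4j}s$ and $f_j=\sqrt{s_j}\;\bE|W_{s_j}-W'_{s_j}|^{-1}$. The Markov property, Brownian scaling and the bound above give
\begin{align*}
f_{j+1}\le\mu^2\big(e^{-\lambda}f_j+K\big)\le\tfrac12f_j+\mu^2K .
\end{align*}
Hence $f_k\le f_0+2\mu^2K$, which is the claim.
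\end{proof}

\begin{lemma}\label{lem.variance}
There is $c_*>0$ with the following property. Let $\bar B$ be a finite-dimensional $\bG$-Brownian motion on $[0,1]$, and let $B^w$ consist of $60$ of its coordinates. Let $W$ be a continuous $\bG$-adapted solution of \eqref{wsde} on $[0,1]$ with $W_0\in L^2$. If $\sK$ is the $\sigma$-field generated by $\sG_0$ and the increments of $\bar B$, then
\begin{align*}
\bE\big|W_1-\bE[W_1\,|\,\sK]\big|^2\ge c_* .
\end{align*}
\end{lemma}

\begin{proof}
Let $s=\mu^{-4k}$, and let $\sK_s$ be generated by $\sG_0$ and the increments of $\bar B$ on $[s,1]$. These increments are independent of $\sG_s$. So the conditional law of $W_s$ given $\sK_s$ is its conditional law $\nu_s$ given $\sG_0$. By pathwise uniqueness on $[s,1]$ we have $W_1=\Phi_s(W_s)$. Writing the conditional variance in terms of two independent samples, we get
\begin{align}\label{condvar}
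\bE\big|W_1-\bE[W_1\,|\,\sK_s]\big|^2=\frac12\,\bE\iint\delta_s(w,w')\,\nu_s(dw)\,\nu_s(dw'),
\end{align}
where $\delta_s(w,w')=\bE|\Phi_s(w)-\Phi_s(w')|^2$. By Lemma \ref{lem.twopoint} and Jensen's inequality,
\begin{align*}
\delta_s(w,w')\ge(1+2\mu^2K)^{-2}\qquad\text{if }|w-w'|\ge\sqrt s .
\end{align*}
Since $W$ is a martingale and $\frac12I\le\rho\le\frac32I$, It\^o's isometry and the Burkholder--Davis--Gundy inequality give, almost surely,
\begin{align*}
\iint|w-w'|^2\,\nu_s(dw)\,\nu_s(dw')\ge30s,\qquad\iint|w-w'|^4\,\nu_s(dw)\,\nu_s(dw')\le Cs^2 .
\end{align*}
By the Paley--Zygmund inequality, the $\nu_s\otimes\nu_s$-measure of $\{|w-w'|\ge\sqrt s\}$ is bounded below by a positive universal constant. So \eqref{condvar} is bounded below by some $c_*>0$ which does not depend on $k$ or on the solution. As $k\to\infty$, the $\sigma$-fields $\sK_s$ increase, and they generate $\sK$ because $\bar B$ is continuous. The claim follows by martingale convergence in $L^2$.
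\end{proof}

For the rest of the paper, $\sigma$, $u$ and $\Sigma$ are given by Proposition \ref{prop.realize} for the choice \eqref{rhodef}, and $g=u(1,\cdot)$. Then \eqref{hyp.sigma}, \eqref{hyp.zeta} and \eqref{hyp.g} hold. The data do not depend on time, so in the next two proofs we pose \eqref{fbsde} on $[t_0,1]$, with $t_0=1-T$, instead of $[0,T]$.

\begin{proposition}\label{prop.verify}
On any filtered probability space, $(X,Y,Z,N)$ is a solution of \eqref{fbsde} on $[t_0,1]$ if and only if
\begin{align}\label{xsde}
dX_t=\Sigma(t,X_t)\,dB_t,\qquad X_{t_0}=x,
\end{align}
and $Y_t=u(t,X_t)$, $Z_t=\zeta(Du(t,X_t))$ for a.e.\ $t$, and $N=0$.
\end{proposition}

\begin{proof}
Let $X$ solve \eqref{xsde}, and define $Y$ and $Z$ as in the statement. Then $Z$ is bounded, $\sigma(Z_t)=\Sigma(t,X_t)$ and $Z_t=(Du\,\Sigma)(t,X_t)$. By It\^o's formula and \eqref{pde}, $dY=Z\,dB$ on $[s,1]$ for each $s>0$ with $s\ge t_0$. If $t_0\le0$, this extends to $[0,1]$ by continuity of $u$, and on $[t_0,0]$ both $Y$ and $Z$ vanish. So we have a solution.

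Conversely, let $(X,Y,Z,N)$ be a solution. Then $Y_t=\bE[g(X_1)\,|\,\sG_t]$ is bounded. Fix $s>0$ with $s\ge t_0$, and for $t\in[s,1]$ put
\begin{align*}
p_t=Du(t,X_t),\qquad\tilde Y_t=Y_t-u(t,X_t),\qquad\tilde Z_t=Z_t-p_t\sigma(Z_t).
\end{align*}
By It\^o's formula and \eqref{pde}, $\tilde Y_1=0$ and
\begin{align*}
d\tilde Y_t=-r_t\,dt+\tilde Z_t\,dB_t+dN_t,\qquad r_t=\tfrac12\big(\sigma(Z_t)^2-\sigma(\zeta(p_t))^2\big):D^2u(t,X_t).
\end{align*}
From \eqref{hyp.sigma} and \eqref{hyp.zeta} we obtain
\begin{align}\label{zbound}
|Z_t-\zeta(p_t)|=\big|\zeta\big(Z_t\sigma(Z_t)^{-1}\big)-\zeta(p_t)\big|\le C\big|Z_t\sigma(Z_t)^{-1}-p_t\big|\le C|\tilde Z_t| .
\end{align}
Since $D^2u$ is bounded on $[s,1]\times\R^d$, it follows that $|r_t|\le C_s|\tilde Z_t|$. Therefore
\begin{align*}
\bE|\tilde Y_t|^2+\bE\int_t^1|\tilde Z_\tau|^2d\tau+\bE|N_1-N_t|^2
&=2\,\bE\int_t^1\tilde Y_\tau\cdot r_\tau\,d\tau\\
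&\le\frac12\,\bE\int_t^1|\tilde Z_\tau|^2d\tau+2C_s^2\int_t^1\bE|\tilde Y_\tau|^2d\tau .
\end{align*}
By Gronwall's inequality, $\tilde Y=0$, $\tilde Z=0$ and $N$ is constant on $[s,1]$. Then \eqref{zbound} gives $Z_t=\zeta(p_t)$ there. If $t_0>0$ we take $s=t_0$. If $t_0\le0$ we let $s\downarrow0$. Since $|u|\le C\sqrt t$, right-continuity gives $Y_0=0$, and so the martingale $Y$ vanishes on $[t_0,0]$. By orthogonality, $Z$ and $N$ vanish on $[t_0,0]$ as well. In both cases $\sigma(Z_t)=\Sigma(t,X_t)$ for a.e.\ $t$, so $X$ solves \eqref{xsde}.
\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{thm.main}
Let $n$ and $d$ be as in \eqref{dims}. There exist $\sigma$ and $g$ satisfying \eqref{hyp.sigma}, \eqref{hyp.zeta} and \eqref{hyp.g} such that the following statements hold for every $x\in\R^d$ and $T>0$.
\begin{enumerate}[(i)]
\item The FBSDE \eqref{fbsde} has a weak solution, which is unique in law. It satisfies $N=0$, $Z$ is bounded, and $Y_t$ is a function of $(t,X_t)$ which is Lipschitz in space, uniformly in $t$.
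\item The FBSDE \eqref{fbsde} has a strong solution if and only if $T<1$.
\item Let $T\ge1$. Consider any weak solution, and any finite-dimensional $\bG$-Brownian motion $\bar B$ whose first $d$ coordinates are $B$. Then
\begin{align*}
\bE\big|X_T-\bE[X_T\,|\,\sG_0,\bar B]\big|^2\ge c_*,
\end{align*}
where $c_*>0$ does not depend on $x$, $T$ or $\bar B$.
\end{enumerate}
\end{theorem}

\begin{proof}
We work on $[t_0,1]$, so that $T<1$ means $t_0>0$. By Proposition \ref{prop.verify} it is enough to study \eqref{xsde}. If $t_0>0$, then $\Sigma$ is Lipschitz on $[t_0,1]\times\R^d$. So \eqref{xsde} has a unique strong solution, and (i) and (ii) hold. From now on assume $t_0\le0$.

The coefficient $\Sigma$ is bounded, Borel and uniformly elliptic, so \eqref{xsde} has a weak solution. We check uniqueness in law. On $[t_0,0]$, any solution is a Brownian motion started at $x$. On $[s,1]$ with $s>0$, it is the pathwise unique solution started from $X_s$. It remains to identify the conditional law of $X_t$ given $\sG_0$, for $t>0$. Let $\phi\in C_c^\infty(\R^d)$, and let $v$ be the bounded classical solution of $\partial_sv+\frac12\Sigma^2:D^2v=0$ on $(0,t]\times\R^d$ with $v(t,\cdot)=\phi$. By the Krylov--Safonov estimate, $v$ extends continuously to $s=0$. Hence
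\begin{align*}
\bE[\phi(X_t)\,|\,\sG_0]=\lim_{s\downarrow0}\bE[v(s,X_s)\,|\,\sG_0]=v(0,X_0).
\end{align*}
This determines the finite-dimensional distributions of $X$. The processes $B=\int\Sigma^{-1}dX$, $Y$ and $Z$ are functionals of $X$, so their joint law with $X$ is determined too. The other assertions in (i) follow from Proposition \ref{prop.verify} and the boundedness of $Du$.

For (iii), let $W$ and $B^w$ be the last $60$ coordinates of $X$ and $B$. Since $\Sigma=\diag(a^{1/2},\rho)$ for $t>0$, the process $W$ solves \eqref{wsde} on $[0,1]$. The $\sigma$-field generated by $\sG_{t_0}$ and $\bar B$ is contained in the $\sigma$-field $\sK$ of Lemma \ref{lem.variance}, and so that lemma gives (iii). Taking $\bar B=B$ shows that there is no strong solution, which completes the proof of (ii).
\end{proof}

\begin{remark}
Keep $\sigma$ fixed, and replace $g$ by $g_\epsilon(x)=\epsilon g(x/\epsilon)$. By Brownian scaling, there is no strong solution for any $x$ once $T\ge\epsilon^2$. The Lipschitz constant of $g_\epsilon$ does not depend on $\epsilon$, and $\|g_\epsilon\|_{L^\infty}\to0$. So even on short horizons and for uniformly small terminal data, strong solvability cannot be deduced from \eqref{hyp.sigma}, \eqref{hyp.zeta} and a bound on $Dg$.
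\end{remark}

\begin{remark}
Our argument does not identify the smallest dimensions in which Theorem \ref{thm.main} holds. Nor does it show that non-existence persists under perturbations of $g$.
\end{remark}

\section{Application to stochastic differential games}\label{sec.games}

\subsection{Set-up and definition of open-loop Nash equilibrium}
In \cite{J1}, FBSDEs are used to construct Markovian Nash equilibria in strong formulation for games in which only the drift is controlled. Here we consider a two-player game with controlled volatility and open-loop controls. Choose $r>0$ such that $\sigma(z)=I$ for $|z|\ge r$. Let $\mathcal A$ be the closed ball of radius $r$ in $\R^{n\times d}$, and let $\Pi$ be the projection onto $\mathcal A$. Then $\sigma\circ\Pi=\sigma$.

Fix a filtered probability space carrying a $(d+n)$-dimensional $\bG$-Brownian motion $(B,B')$. Player $i$ chooses a progressively measurable process $\alpha^i$ with values in $\mathcal A$. The state $(X,\xi)\in\R^d\times\R^n$ starts at a deterministic point and follows
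\begin{align*}
dX_t=\sigma(\alpha^2_t)\,dB_t,\qquad d\xi_t=\alpha^1_t\,dB_t+dB'_t .
\end{align*}
The players maximize, respectively,
\begin{align*}
J^1(\alpha^1,\alpha^2)=\bE\Big[\xi_T\cdot g(X_T)-\frac12\int_0^T|\alpha^1_t|^2dt\Big],\qquad
J^2(\alpha^1,\alpha^2)=-\bE\int_0^T|\alpha^2_t-\alpha^1_t|^2dt .
\end{align*}
The data are smooth, the action sets are compact and convex, and the diffusion matrix of the state is bounded with bounded inverse. Each payoff is strongly concave in the player's own control.

\begin{definition}
A pair $(\alpha^1,\alpha^2)$ is an \textbf{open-loop Nash equilibrium} if $\alpha^1$ maximizes $J^1(\cdot,\alpha^2)$ and $\alpha^2$ maximizes $J^2(\alpha^1,\cdot)$. Controls which agree $dt\otimes d\mathbb P$-a.e.\ are identified.
\end{definition}

\begin{proposition}\label{prop.game}
The pair $(\alpha^1,\alpha^2)$ is an open-loop Nash equilibrium if and only if $\alpha^1=\alpha^2=\Pi(Z)$ for some solution $(X,Y,Z,N)$ of \eqref{fbsde} on the given filtered space, driven by $B$ and started from $X_0$.
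\end{proposition}

\begin{proof}
The unique best response of player 2 is $\alpha^2=\alpha^1$. Now fix $\alpha^2$, and hence $X$. Let $Y_t=\bE[g(X_T)\,|\,\sG_t]$, and let $Y=Y_0+\int Z\,dB+N$ be its Kunita--Watanabe decomposition. Then
\begin{align*}
J^1(\alpha^1,\alpha^2)=\bE\big[(\xi_0+B'_T)\cdot Y_T\big]+\bE\int_0^T\Big(\alpha_t^1:Z_t-\frac12|\alpha_t^1|^2\Big)dt .
\end{align*}
The first term does not depend on $\alpha^1$, so the unique best response of player 1 is $\alpha^1=\Pi(Z)$. Thus the equilibrium condition is $\alpha^1=\alpha^2=\Pi(Z)$. Since $\sigma\circ\Pi=\sigma$, this condition implies that $(X,Y,Z,N)$ solves \eqref{fbsde}. Conversely, given a solution of \eqref{fbsde}, the control $\alpha^2=\Pi(Z)$ generates the state $X$, and $Z$ is the corresponding integrand.
\end{proof}

\subsection{Games in a Brownian filtration}
Whether this game has an equilibrium depends on the filtration in which it is played.

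\begin{theorem}\label{thm.game}
Suppose that $\bG$ is the augmented filtration of $(B,B')$, and fix any initial state. The game has a unique open-loop Nash equilibrium if $T<1$, and none if $T\ge1$. On the other hand, for every $T$ and every initial state there is a filtered probability space on which the game has an open-loop Nash equilibrium.
\end{theorem}

\begin{proof}
We use Proposition \ref{prop.game}. If $T<1$, then \eqref{fbsde} has exactly one solution on the given space, by Proposition \ref{prop.verify} and pathwise uniqueness for \eqref{xsde}. If $T\ge1$, a solution adapted to $(B,B')$ would contradict Theorem \ref{thm.main}(iii) with $\bar B=(B,B')$. For the last claim, take the weak solution of Theorem \ref{thm.main}(i) and extend the space by an independent Brownian motion $B'$.
\end{proof}

\begin{thebibliography}{MWZZ15}

\bibitem[AM03]{AM} F.~Antonelli and J.~Ma, \emph{Weak solutions of forward-backward SDE's}, Stochastic Anal. Appl. \textbf{21} (2003), 493--514.

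\bibitem[Bar82]{Barlow} M.~T. Barlow, \emph{One dimensional stochastic differential equations with no strong solution}, J. London Math. Soc. (2) \textbf{26} (1982), 335--347.

\bibitem[BS88]{BS} P.~H. Baxendale and D.~W. Stroock, \emph{Large deviations and stochastic flows of diffeomorphisms}, Probab. Theory Related Fields \textbf{80} (1988), 169--215.

\bibitem[Del02]{Delarue} F.~Delarue, \emph{On the existence and uniqueness of solutions to FBSDEs in a non-degenerate case}, Stochastic Process. Appl. \textbf{99} (2002), 209--286.

\bibitem[FI13]{FI} A.~Fromm and P.~Imkeller, \emph{Existence, uniqueness and regularity of decoupling fields to multidimensional fully coupled FBSDEs}, preprint, 2013.

\bibitem[HCR26]{HR} E.~Hess-Childs and K.~Rowan, \emph{Sharp pathwise nonuniqueness for additive SDEs}, arXiv:2604.23883, 2026.

\bibitem[HP95]{HP} Y.~Hu and S.~Peng, \emph{Solution of forward-backward stochastic differential equations}, Probab. Theory Related Fields \textbf{103} (1995), 273--283.

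\bibitem[Jac21]{J1} J.~Jackson, \emph{Global existence for quadratic FBSDE systems and application to stochastic differential games}, arXiv:2110.01588, 2021.

\bibitem[Jac22]{J2} J.~Jackson, \emph{On quasilinear parabolic systems and FBSDEs of quadratic growth}, arXiv:2206.08334, 2022.

\bibitem[Kry80]{Krylov} N.~V. Krylov, \emph{Controlled diffusion processes}, Springer, New York, 1980.

\bibitem[KS80]{KS} N.~V. Krylov and M.~V. Safonov, \emph{A certain property of solutions of parabolic equations with measurable coefficients}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{44} (1980), 161--175.

\bibitem[LSU68]{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov and N.~N. Ural'tseva, \emph{Linear and quasilinear equations of parabolic type}, Amer. Math. Soc., Providence, 1968.

\bibitem[LZ26]{LZ} D.~Luo and G.~Zhao, \emph{Strong solvability and its failure for critical SDEs}, arXiv:2610.41128, 2026.

\bibitem[MPY94]{MPY} J.~Ma, P.~Protter and J.~Yong, \emph{Solving forward-backward stochastic differential equations explicitly---a four step scheme}, Probab. Theory Related Fields \textbf{98} (1994), 339--359.

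\bibitem[MWZZ15]{MWZZ} J.~Ma, Z.~Wu, D.~Zhang and J.~Zhang, \emph{On well-posedness of forward-backward SDEs---a unified approach}, Ann. Appl. Probab. \textbf{25} (2015), 2168--2214.

\bibitem[MY99]{MY} J.~Ma and J.~Yong, \emph{Forward-backward stochastic differential equations and their applications}, Lecture Notes in Math. 1702, Springer, Berlin, 1999.

\bibitem[MZZ08]{MZZ} J.~Ma, J.~Zhang and Z.~Zheng, \emph{Weak solutions for forward-backward SDEs---a martingale problem approach}, Ann. Probab. \textbf{36} (2008), 2092--2125.

\bibitem[Mil74]{Miller} K.~Miller, \emph{Nonunique continuation for uniformly parabolic and elliptic equations in self-adjoint divergence form with H\"older continuous coefficients}, Arch. Rational Mech. Anal. \textbf{54} (1974), 105--117.

\bibitem[Moo17]{Mooney} C.~Mooney, \emph{Finite time blowup for parabolic systems in two dimensions}, Arch. Ration. Mech. Anal. \textbf{223} (2017), 1039--1055.

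\bibitem[Ne\v c77]{Necas} J.~Ne\v cas, \emph{Example of an irregular solution to a nonlinear elliptic system with analytic coefficients and conditions for regularity}, Theory of nonlinear operators, Akademie-Verlag, Berlin, 1977, 197--206.

\bibitem[PT99]{PT} E.~Pardoux and S.~Tang, \emph{Forward-backward stochastic differential equations and quasilinear parabolic PDEs}, Probab. Theory Related Fields \textbf{114} (1999), 123--150.

\bibitem[Pli63]{Plis} A.~Pli\'s, \emph{On non-uniqueness in Cauchy problem for an elliptic second order differential equation}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{11} (1963), 95--100.

\bibitem[Tsi75]{Tsirelson} B.~S. Tsirelson, \emph{An example of a stochastic differential equation having no strong solution}, Theory Probab. Appl. \textbf{20} (1975), 416--418.

\bibitem[WZ17]{WZ} H.~Wang and J.~Zhang, \emph{Forward backward SDEs in weak formulation}, arXiv:1712.08982, 2017.

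\bibitem[X\v Z18]{XZ} H.~Xing and G.~\v Zitkovi\'c, \emph{A class of globally solvable Markovian quadratic BSDE systems and applications}, Ann. Probab. \textbf{46} (2018), 491--550.

\end{thebibliography}

\end{document}
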